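# Prevalence of ρ-irregularity from Hoeffding's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galeati and Gubinelli proved that almost every $C^\delta$ path, in the sense of prevalence, is $\rho$-irregular for all $\rho<1/(2\delta)$, with companion statements for derivatives, continuous paths and $L^p$ paths. We give a short elementary proof of the whole theorem. One random series of bump functions serves in all cases. It is chosen so that the relevant oscillatory integral is exactly the sum of two sums of conditionally independent, centred, bounded variables. Hoeffding's inequality and a union bound then give the result. In $L^p$ the same proof yields any prescribed rate of Fourier decay.

## 1. Introduction

### The theorem

Fix $d\ge1$. Paths are maps $[0,1]\to\mathbb R^d$; any other compact time interval reduces to this one by an affine change of time. For $\delta=n+\alpha$, with $n\geq 0$ an integer and $0\le\alpha<1$, the space $C^\delta$ consists of the $C^n$ paths whose $n$-th derivative is $\alpha$-Hölder.

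A Borel subset $B$ of a Banach space $E$ is *shy* if some Borel probability measure on $E$ gives positive mass to a compact set and zero mass to every translate of $B$. A property holds for *almost every* element of $E$, or is *prevalent*, if it holds outside a shy Borel set [3, 9].

For a measurable path $w$, for $0\le s<t\le1$ and for $\xi\in\mathbb R^d$, put
$$\Phi^w_{s,t}(\xi)=\int_s^t e^{i\xi\cdot w(r)}\,dr .$$
We use the following definitions from [2, 6]. The bounds are required for all $s<t$ and all $\xi\neq0$.

- The path $w$ is *$\rho$-irregular*, where $\rho>0$, if $|\Phi^w_{s,t}(\xi)|\le C(t-s)^\gamma|\xi|^{-\rho}$ for some $C$ and some $\gamma\in(1/2,1]$.
- It is *exponentially irregular* if $|\Phi^w_{s,t}(\xi)|\le C(t-s)^\gamma e^{-c|\xi|}$ for some $C,c>0$ and $\gamma\in(0,1)$.
- Its *occupation measure* $\mu^w_{s,t}$ is the image under $w$ of Lebesgue measure on $[s,t]$. The path is *Carathéodory* if every $\mu^w_{s,t}$ gives positive mass to every set of positive Lebesgue measure.
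- If $w$ is bounded, its *averaging operator* on tempered distributions is $T^w_{s,t}b=\int_s^t b(\cdot+w(r))\,dr$.

**Theorem** (Galeati–Gubinelli; the main result of [6], stated first in §3.1 there).

1. *Let $0<\delta<\infty$. For almost every $\varphi\in C^\delta$ and every integer $0\le m<\delta$, the path $D^m\varphi$ is $\rho$-irregular for all $\rho<\frac1{2(\delta-m)}$. In particular, $\varphi$ is $\rho$-irregular for all $\rho<\frac1{2\delta}$.*

2. *Almost every $\varphi\in C^0$ is $\rho$-irregular for all $\rho<\infty$. Its occupation measures have densities in $C_c^\infty$. The operators $T^\varphi_{s,t}$ map $\mathcal S'$ into the smooth functions whose derivatives of all orders grow at most polynomially. They map each Besov space $B^\alpha_{p,q}$, with $\alpha\in\mathbb R$ and $p,q\in[1,\infty]$, into $C_b^\infty$.*

3. *Let $1\le p<\infty$. Almost every $\varphi\in L^p$ is exponentially irregular and Carathéodory, and its occupation measures have analytic densities.*

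### Previous work

Catellier and Gubinelli [2] introduced $\rho$-irregularity and proved it for fractional Brownian motion. The only proof of the Theorem that I know is the one in [6]. It witnesses prevalence with three families of Gaussian processes: fractional Brownian motion, its iterated integrals, and a moving average with a logarithmic kernel. Each is shown to be locally nondeterministic. Irregularity is then deduced by one of two routes.

- The first route [6, §§4.1–4.2 and Appendix A.2] uses a martingale decomposition, the Azuma–Hoeffding inequality, exponential moments summed over all dyadic frequency lattices, Fernique's theorem, and a chaining lemma in a Banach space.
- The second [6, §4.4] follows Kahane [10]. It uses a combinatorial estimate of all even moments, Kolmogorov's criterion in Fourier–Lebesgue spaces, and an embedding for compactly supported distributions. It does not give part 3.

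Harang and Perkowski [7] and Romito and Tolomeo [11] obtain regularity of occupation measures from related forms of local nondeterminism. For $d=1$ and $\delta<1/2$, Anttila, Bárány and Käenmäki [1] use a finite-dimensional probe to get a continuous occupation density. Their estimate is a weighted $L^2$ bound in $\xi$, whereas the Theorem asks for pointwise decay, uniformly over time intervals.

### What is new

We replace the Gaussian processes by a single random series, with one layer of bump functions for each dyadic range of frequencies. Two features of the series do the work.

- **The bumps have flat tops.** On every second cell of a grid, a random coefficient therefore just multiplies the integral by an independent phase.
- **The coefficients have a compactly supported characteristic function.** At the relevant frequencies these phases therefore have mean exactly zero.

The proof needs no local nondeterminism, stochastic integration, martingales, moment combinatorics or chaining. It uses no result from [2] or [6]. All three parts follow from one estimate by choosing the number of cells in each layer. The separate theorems of [6] about Gaussian processes are neither needed nor reproved.

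Part 3 also becomes stronger at no cost.

**Complement.** *Let $1\le p<\infty$ and let $F:[0,\infty)\to[1,\infty)$ be any nondecreasing function. For almost every $\varphi\in L^p$ there is a constant $C$ such that*
$$|\Phi^\varphi_{s,t}(\xi)|\le C\,\frac{\sqrt{t-s}}{F(|\xi|)}\qquad\text{for all } s<t \text{ and all }\xi. \tag{1}$$
*In particular, the occupation densities of almost every $\varphi\in L^p$ extend to entire functions on $\mathbb C^d$.*

The rates obtained in [6, §4.2] are $\exp(-c|\xi|^\kappa)$ with $\kappa<2$.

Several ingredients are classical. Bounding a random Fourier transform on a grid and applying Borel–Cantelli is a method of Salem, Zygmund and Kahane; see [10]. Hoeffding's inequality is used for Fourier decay of random measures in [12], and its martingale form is used in [2, 6]. Random wavelet series appear as witnesses of prevalence in [4]. Ekström [5] uses random sums of smooth steps to produce Fourier decay. Separating even and odd blocks is Bernstein's device, and laws with compactly supported characteristic function are familiar from Esseen's smoothing inequality.

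### Tools

Besides basic probability and Fourier analysis, we use four standard facts.

**(H)** *If $Y_k$ are finitely many independent centred complex random variables with $|Y_k|\le b_k$, where $b_k$ are constants and $\sum b_k^2\le\sigma^2$, then*
$$\mathbb P\Big(\Big|\sum Y_k\Big|>\lambda\sigma\Big)\le4e^{-\lambda^2/4}\qquad(\lambda>0).$$
This is Hoeffding's inequality [8, Theorem 2], applied to the real and imaginary parts.

**(U)** *A Borel probability measure on a separable Banach space is tight* (Ulam's theorem).

**(P)** *A countable intersection of prevalent sets is prevalent* [9, Fact 3″].

**(Z)** *A real-analytic function on $\mathbb R^d$ that is not identically zero vanishes only on a Lebesgue null set.*

## 2. The random series

Take a real function $\chi\in C_c^\infty(\mathbb R^d)$ supported in $\{|x|<1/2\}$, with $\int\chi^2=1$. Let $Z$ be a random vector with density $(2\pi)^{-d}|\hat\chi|^2$. This density is a Schwartz function, so $\|Z\|_q:=(\mathbb E|Z|^q)^{1/q}$ is finite for all $q<\infty$. The characteristic function of $Z$ is $\int\chi(x+\xi)\chi(x)\,dx$. Hence
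$$\mathbb E\,e^{i\xi\cdot Z}=0\qquad\text{for }|\xi|\ge1. \tag{2}$$

Fix a smooth function $\psi:\mathbb R\to[0,1]$, supported in $(-1,2)$ and equal to $1$ on $[0,1]$. Given positive integers $N_1,N_2,\dots$ and independent copies $Z_{j,k}$ of $Z$, define
$$W=\sum_{j\ge1}X_j,\qquad X_j(t)=2^{-j}\sum_{k=0}^{N_j-1}Z_{j,k}\,\psi(N_jt-k),\qquad t\in[0,1].$$

**Lemma.**

*(a) For any choice of $(N_j)$ and any $1\le p<\infty$, the series converges almost surely in $L^p$.*

*(b) If $N_j=\lceil2^{aj}\rceil$, where $a>0$, then it converges almost surely in $C^\delta$ whenever $0\le\delta<1/a$.*

*Proof.* It suffices to show that $\sum_j\mathbb E\|X_j\|<\infty$ in the norm concerned. Each $t$ lies in the support of at most three bumps of $X_j$. Therefore
$$\mathbb E\|X_j\|_{L^p}\le\Big(\int_0^1\mathbb E|X_j(t)|^p\,dt\Big)^{1/p}\le3\cdot2^{-j}\|Z\|_p,$$
which proves (a).

Put $M_j=\max_k|Z_{j,k}|$. For the same reason, $\|D^nX_j\|_\infty\le C_n2^{-j}N_j^nM_j$ for every integer $n\ge0$. The $\alpha$-Hölder seminorm of a smooth function $h$ is at most $(2\|h\|_\infty)^{1-\alpha}\|h'\|_\infty^\alpha$, so
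$$\|X_j\|_{C^\delta}\le C_\delta\,2^{-j}N_j^\delta M_j .$$
Since $M_j^q\le\sum_k|Z_{j,k}|^q$, we have $\mathbb EM_j\le N_j^{1/q}\|Z\|_q$ for all $q\ge1$. Choosing $q$ with $a(\delta+1/q)<1$ proves (b). ∎

## 3. The estimate

We will often use the trivial bound
$$|\Phi^w_{s,t}(\xi)|\le t-s. \tag{3}$$

**Proposition.** *Suppose that $N_j\ge2^{aj}$ for some $a>0$ and all $j$. Let $f\in L^1$ and $w=f+W$. Almost surely there is a constant $C$ such that, for all $j\ge1$,*
$$|\Phi^w_{s,t}(\xi)|\le C\sqrt{t-s}\;\frac{\log N_j}{\sqrt{N_j}}\qquad\text{whenever } s<t\text{ and }2^j\le|\xi|\le2^{j+1}. \tag{4}$$

*Proof.* Write $N=N_j$, and note that $N\ge2$.

**Step 1: one frequency and one interval.** Fix $j$, an interval $[s,t]$, and $\xi$ with $|\xi|\ge2^j$. Put $I_k=[s,t]\cap[\frac kN,\frac{k+1}N]$ for $0\le k<N$. Write
$$\Phi^w_{s,t}(\xi)=S_{\rm even}+S_{\rm odd},$$
where the two terms are the integrals over the $I_k$ with $k$ even and with $k$ odd.

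Separate the even bumps of layer $j$ from the rest of the path:
$$w(r)=g(r)+2^{-j}\sum_{k\text{ even}}Z_{j,k}\,\psi(Nr-k).$$
The random path $g$ is independent of $(Z_{j,k})_{k\text{ even}}$. For even $k$, the $k$-th bump equals $1$ on $I_k$, and all other even bumps vanish there. Hence
$$S_{\rm even}=\sum_{k\text{ even}}c_k\,e^{i2^{-j}\xi\cdot Z_{j,k}},\qquad c_k=\int_{I_k}e^{i\xi\cdot g(r)}\,dr .$$

Conditionally on $g$, the $c_k$ are constants and the summands are independent. They are centred by (2). Moreover,
$$\sum_{k\text{ even}}|c_k|^2\le\sum_k|I_k|^2\le\frac{t-s}N .$$
Apply (H) conditionally on $g$, and treat $S_{\rm odd}$ in the same way using the odd bumps. This gives
$$\mathbb P\Big(|\Phi^w_{s,t}(\xi)|>2\lambda\sqrt{(t-s)/N}\Big)\le8e^{-\lambda^2/4}. \tag{5}$$

**Step 2: a grid.** Let $G_j$ be the set of triples $(s,t,\xi)$ whose coordinates all lie in $N^{-1}\mathbb Z$ and which satisfy
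$$0\le s\le t\le1,\qquad \xi\in[-2^{j+1},2^{j+1}]^d,\qquad|\xi|\ge2^j.$$
Since $2^j\le N^{1/a}$, we have $\#G_j\le(N+1)^2(2^{j+2}N+1)^d\le N^K$ for some $K=K(a,d)$.

Take $\lambda=\log N$ in (5). The statement
$$|\Phi^w_{s,t}(\xi)|\le2(\log N)\sqrt{(t-s)/N}\qquad\text{for all }(s,t,\xi)\in G_j \tag{6}$$
fails with probability at most $8N^{K-(\log N)/4}$. For large $j$ this is at most $1/N\le2^{-aj}$. By the Borel–Cantelli lemma, almost surely (6) holds for all large $j$.

**Step 3: rounding.** Suppose that (6) holds for $j$. Let $s<t$ and $2^j\le|\xi|\le2^{j+1}$.

If $t-s\le1/N$, then (3) gives $|\Phi^w_{s,t}(\xi)|\le\sqrt{(t-s)/N}$.

Otherwise round $s$ up, $t$ down, and each coordinate of $\xi$ away from zero, to multiples of $1/N$. This produces $(s',t',\xi')\in G_j$ with $t'-s'\le t-s$. Since $|e^{ix}-e^{iy}|\le|x-y|$,
$$|\Phi^w_{s,t}(\xi)-\Phi^w_{s',t'}(\xi')|\le\frac{2+\sqrt d\,\|w\|_{L^1}}N\le\big(2+\sqrt d\,\|w\|_{L^1}\big)\sqrt{\frac{t-s}N}.$$

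Together with (6), this proves (4) for all large $j$, with $C$ independent of $j$. The finitely many remaining $j$ are covered by (3) after enlarging $C$. ∎

## 4. Proof of the Theorem and the Complement

### From probability to prevalence

Let $E$ be one of the spaces $C^\delta$ or $L^p$. Each embeds continuously in $L^1$, and $w\mapsto\Phi^w_{s,t}(\xi)$ is continuous on $L^1$. So the paths satisfying one of our bounds with fixed constants form a closed subset of $E$. Taking unions over integer $C$ and rational $\gamma$, we see that the $\rho$-irregular paths form a Borel set, and so do the paths satisfying (1).

Let $V$ be a random element of a separable closed subspace of $E$. Its law is tight by (U). Hence a Borel set $A\subset E$ is prevalent as soon as
$$\mathbb P(f+V\in A)=1\qquad\text{for every }f\in E. \tag{7}$$
Whenever the series $W$ converges in $E$, it lies in the closed span of countably many functions. Thus $W$, or its image under a bounded linear map, can serve as $V$.

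### Irregularity in parts 1 and 2

Fix $\delta\ge0$, an integer $0\le m\le\delta$, and $\rho>0$ with $2\rho(\delta-m)<1$. We show that $D^m\varphi$ is $\rho$-irregular for almost every $\varphi\in C^\delta$. This is a Borel condition, because $D^m:C^\delta\to C^{\delta-m}$ is continuous. Part 2 is the case $\delta=m=0$.

Choose $a>2\rho$ with $a(\delta-m)<1$, and put $N_j=\lceil2^{aj}\rceil$. By the Lemma, $W$ converges in $C^{\delta-m}$. Let $V$ be the result of integrating $W$ from $0$ a total of $m$ times. This operation is a bounded linear map $C^{\delta-m}\to C^\delta$.

For $f\in C^\delta$, the Proposition applies to $w=D^m(f+V)=D^mf+W$. Fix $\beta\in(\rho,a/2)$. Since $N_j^{-1/2}\log N_j=O(2^{-\beta j})$, almost surely there is a constant $C$ with
$$|\Phi^w_{s,t}(\xi)|\le C(t-s)^{1/2}|\xi|^{-\beta}\qquad\text{for all }s<t,\ \xi\ne0.$$
Here the range $|\xi|\le2$ is covered by (3). Raise this bound to the power $\theta=\rho/\beta\in(0,1)$, and multiply by (3) raised to the power $1-\theta$:
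$$|\Phi^w_{s,t}(\xi)|\le C^\theta(t-s)^{1-\theta/2}|\xi|^{-\rho}.$$
Since $1-\theta/2>1/2$, the path $w$ is $\rho$-irregular. This verifies (7).

By (3), a $\rho$-irregular path is also $\rho'$-irregular for $0<\rho'<\rho$. Applying (P) over all $m$ and all admissible rational $\rho$ proves part 1 and the first assertion of part 2.

### Irregularity in part 3, and the bound (1)

Given $F$, choose $N_j\ge2^j$ so large that
$$N_j^{-1/2}\log N_j\le1/F(2^{j+1}).$$
By the Lemma, $W$ converges in $L^p$. For each $f\in L^p$, the Proposition shows that $f+W$ almost surely satisfies (1); again (3) covers $|\xi|\le2$. By (7), the bound (1) holds for almost every $\varphi\in L^p$. The choice $F(x)=e^{x^2}$ gives exponential irregularity, since $e^{-x^2}\le e^{1/4}e^{-x}$.

### Occupation measures and averaging operators

The remaining assertions are standard consequences of Fourier decay. The function $\Phi^\varphi_{s,t}$ is the characteristic function of the measure $\mu^\varphi_{s,t}$. In parts 2 and 3 it decays faster than any power. By Fourier inversion, $\mu^\varphi_{s,t}$ has the smooth density
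$$\ell(x)=(2\pi)^{-d}\int_{\mathbb R^d}e^{-i\xi\cdot x}\,\Phi^\varphi_{s,t}(\xi)\,d\xi. \tag{8}$$

In part 2, $\ell$ is supported in the compact set $\varphi([s,t])$, so $\ell\in C_c^\infty$. For $b\in\mathcal S'$, the distribution $T^\varphi_{s,t}b$ is the convolution of $b$ with $\ell(-\,\cdot)$. It is therefore smooth, and for each multi-index $\nu$,
$$(-1)^{|\nu|}\,\partial^\nu T^\varphi_{s,t}b(x)=\langle b,(\partial^\nu\ell)(\cdot-x)\rangle=\langle b(\cdot+x),\partial^\nu\ell\rangle .$$
The middle expression grows at most polynomially in $x$, because every Schwartz seminorm of $(\partial^\nu\ell)(\cdot-x)$ does. If $b\in B^\alpha_{p,q}$, the last expression is bounded in $x$, because the Besov norm is translation invariant and $B^\alpha_{p,q}$ embeds continuously in $\mathcal S'$. This completes part 2.

In part 3, use (1) with $F(x)=e^{x^2}$. The integral (8) then converges locally uniformly for $x\in\mathbb C^d$, so $\ell$ is entire. On $\mathbb R^d$ it is nonnegative and has integral $t-s>0$. By (Z), it is positive almost everywhere. Hence $\mu^\varphi_{s,t}$ gives positive mass to every set of positive Lebesgue measure, and $\varphi$ is Carathéodory. This completes part 3 and the Complement. ∎
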